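\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Limit laws for sums of logistic iterates near the edge of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove limit theorems for sums of $N$ iterates of the logistic map at the accumulation point of period doublings and along the band-merging points that converge to it. With $2^n$ bands, $N$ a multiple of $2^n$, and initial values drawn from the natural invariant measure, there is a sharp crossover at $N=\theta^{n+o(n)}$. The constant $\theta$ is determined by the Feigenbaum fixed point and satisfies $2.09<\theta<3.91$. Longer sums are asymptotically Gaussian. This includes $N=4^n$, the scaling for which a $q$-Gaussian has been conjectured. Shorter sums have no limit law under any centering and rescaling, and obey a log-normal limit theorem instead. At the accumulation point with uniformly distributed initial values, the centered sums of $2^m$ iterates converge almost surely, without rescaling, to a variable with exponentially decaying tails. In none of these ensembles can a limit law have a power-law tail.
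\end{abstract}

\maketitle

Sums of many weakly dependent quantities have Gaussian fluctuations. This statement, the Central Limit Theorem (CLT), also covers the iterates of a chaotic map, provided that the map forgets its initial condition quickly enough. At the onset of chaos the memory time diverges, and one may expect a different limit theorem to take over.

Tirnakli, Beck and Tsallis \cite{tbt} examined this possibility for the logistic map at the accumulation point $a_c$ of period doublings. From simulations they proposed that centered sums of $N$ iterates, multiplied by $N^{1.5}$, converge to a $q$-Gaussian with $q\approx1.75$, a density with power-law tails. The proposal was later recast as a joint limit, in which the attractor has $2^n$ bands and $N=4^n$ \cite{ttb,afsar}. In this form it has recently been given the value $q=5/3$ \cite{saberi}. Grassberger \cite{grass} disputed both versions, and observed exponential tails at $a_c$ when no transient is discarded. Robledo and coworkers \cite{fuentes,diaz} described a multiscale distribution at $a_c$ and a crossover to the Gaussian at band-merging points. All of this evidence is numerical or heuristic. The rigorous CLT of Ref.~\cite{llave} concerns a different problem, the effect of weak external noise.

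In this letter we answer two questions. a) How long must a sum be for the CLT to survive as the number of bands tends to infinity? b) What happens for shorter sums, and at $a_c$ itself? Both answers come from splitting the sum into a diffusive term and a boundary term, whose size is the width of the band in which the orbit starts. The main work is to compare the exponential rates at which these two terms shrink.

Let us fix the setting. We consider
\begin{equation}
T(x)=1-ax^2,\qquad Y_N(x)=\sum_{i=0}^{N-1}\big(T^ix-\langle x\rangle\big)
\end{equation}
on $[-1,1]$. The renormalizations of $F_0=T$ are
\begin{equation}
F_{m+1}(x)=-F_m(F_m(r_mx))/r_m,\qquad r_m=-F_m(1).
\end{equation}
The band-merging point $a_n$ is the parameter at which $n$ period-doubling renormalizations are possible and $r_n=1$, so that $F_n$ is fully chaotic. We allow $n=\infty$, with $a_\infty=a_c$. Except in Theorem 4, $x$ is distributed according to the natural invariant measure. This is the absolutely continuous one if $n<\infty$, and the unique one on the Cantor attractor if $n=\infty$. The mean $\langle x\rangle$ always refers to this measure.

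For $m\le n$ the attractor is covered by a cycle of $2^m$ intervals, the bands of level $m$. Let $w_m$ be the width of the one containing $x$, and let $M_m$ and $V_m$ be the mean and variance of $\log w_m$. For $n<\infty$ put $\sigma_n^2=\lim_N\langle Y_N^2\rangle/N$. By a {\em limit law} we mean a weak limit of $(Y_N-b)/\Gamma$ along a subsequence that is not a point mass. The constants $b$ and $\Gamma>0$ may depend on $n$ and $N$ in any way. We write $Z$ for a standard Gaussian variable and $\Phi$ for its distribution function.

\medskip
\noindent{\bf Theorem 1.} {\em Let $a=a_n$, let $N$ be a multiple of $2^n$, and let $n\to\infty$. Suppose that
\begin{equation}
\frac{\log(\sigma_n\sqrt N)-M_n}{\sqrt{V_n}}\to z\in[-\infty,\infty].
\end{equation}

(i) For all real $y_1<y_2$,
\begin{equation}
P\Big(y_1\le \frac{Y_N}{\sigma_n\sqrt N}\le y_2\Big)\to\Phi(z)\,[\Phi(y_2)-\Phi(y_1)].
\end{equation}

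(ii) If $z<\infty$, there is no limit law, and $(\log|Y_N|-M_n)/\sqrt{V_n}$ converges in distribution to $\max(Z,z)$.

(iii) One has $V_n\asymp n$, $M_n=-\chi n+o(n)$ and $2^n\sigma_n^2=\lambda^{2n+o(n)}$. The constants $\chi$ and $\lambda$ are determined by the Feigenbaum fixed point, and
\begin{equation}
2.09<\theta:=2e^{-2\chi}/\lambda^2<3.91. \label{theta}
\end{equation}
Hence, for fixed $\eta>0$, $z=\infty$ if $N\ge(\theta+\eta)^n$ and $z=-\infty$ if $N^{1/n}\le\theta-\eta$. In particular, for $N=4^n$ the variable $Y_N/(\sigma_n\sqrt N)$ converges in distribution to $Z$.}

\medskip
\noindent{\bf Theorem 2.} {\em Let $a=a_c$, let $N$ be an odd multiple of $2^m$, and let $m\to\infty$. There is no limit law, and $(\log|Y_N|-M_m)/\sqrt{V_m}$ converges in distribution to $Z$. For $N=2^m$ this gives $|Y_N|=N^{-\chi/\log2+o(1)}$ in probability, where $1.84<\chi/\log 2<1.99$.}

\medskip
\noindent{\bf Theorem 3.} {\em Let $a=a_n$ with $n\to\infty$ or $n=\infty$, and let $N$ vary arbitrarily. Every limit law has tails bounded by $Ce^{-cy^2}$ for some $C,c>0$.}

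\medskip
\noindent{\bf Theorem 4.} {\em Let $a=a_c$ and let $x$ be uniformly distributed on $[-1,1]$. Let $N\to\infty$ along a sequence that is eventually constant modulo every power of $2$, for example $N=2^i$. Then $Y_N$ converges almost surely, and its limit $Y$ satisfies
\begin{equation}
ce^{-Cy}\le P(Y>y)\le P(|Y|>y)\le Ce^{-cy},\qquad y\ge0 .
\end{equation}
Every limit law of this ensemble as $N\to\infty$ is an affine image of the law of such a $Y$.}

\medskip
Thus no $q$-Gaussian with $q>1$ is a limit law in any of these cases.

We use one deep result from renormalization theory. As $m$ and $n-m$ both tend to infinity,
\begin{equation}
F_m\to g\quad\mbox{uniformly on a complex neighborhood of }[-1,1], \label{univ}
\end{equation}
where $g$ is the Feigenbaum fixed point. Indeed, by the complex a priori bounds every subsequence has a limit that generates a bi-infinite tower with period-doubling combinatorics, and any two such towers are affinely equivalent \cite{mcm,lyu}. The only numerical input is the rigorously known value $-g(1)=1/2.5029\ldots\in(0.3995,0.4)$ \cite{lanford,burbanks}. All other decimals below come from evaluating the displayed elementary expressions. In the lemmas, $C$, $c$ and the constants implicit in $\asymp$ are positive and independent of $n$, $m$ and $N$. The notation $X=O_P(W)$ means that $X/W$ is bounded in probability in the limit considered.

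\medskip
We begin with the geometry of the bands, using the inverse functions of Epstein \cite{epstein} and the presentation functions of Feigenbaum \cite{feig}. Put $I_m=[-r_m,1]$. There is a decreasing analytic diffeomorphism $\psi_m:I_m\to[0,1]$ with $\psi_m(F_m(x))=x^2$. Put $v_m=\sqrt{\psi_m}$ and $\tau_m=-v_m'$. When working at one level $m<n$ we drop the index and write
\[
r=r_m,\quad r'=r_{m+1},\quad \rho=r_{m-1},\quad A=1+r,
\]
with $r_{-1}=0$. Renormalizability gives $0<rr'\le r\le F(r)$. The maps
\begin{equation}
s_{m,0}(x)=v(-rx),\qquad s_{m,1}(x)=-rx
\end{equation}
send $I_{m+1}$ onto $[F(r),1]$ and $[-r,rr']$, respectively. They satisfy
\begin{equation}
F_m\circ s_{m,0}=s_{m,1},\quad F_m\circ s_{m,1}=s_{m,0}\circ F_{m+1},\quad \psi_{m+1}=r^{-2}\psi_m\circ s_{m,0}. \label{pres}
\end{equation}

For $j=\sum_{l<m}j_l2^l$ with $j_l\in\{0,1\}$, let $H_{m,j}=s_{0,j_0}\circ\cdots\circ s_{m-1,j_{m-1}}$. The bands of level $m$ are the intervals $H_{m,j}(I_m)$. By eq.~(\ref{pres}),
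\begin{equation}
T\circ H_{m,j}=H_{m,j+1}\quad(j<2^m-1),\qquad T\circ H_{m,2^m-1}=H_{m,0}\circ F_m. \label{odo}
\end{equation}
Under the invariant measure $x=H_{m,j}(\xi_m)$, where the digits $j_l$ are independent fair bits. The point $\xi_m$ is independent of them and has the natural invariant distribution of $F_m$.

Let $\nu_m=-\psi_m''/\psi_m'$, and let $S_m=-\nu_m'-\nu_m^2/2$ be the Schwarzian derivative of $\psi_m$.

\medskip
\noindent{\bf Lemma 1.} {\em For $m\le n$ one has $r_m\ge0.35$ and, on $I_m$,
\begin{equation}
0\le\nu_m(x)\le\frac{r_{m-1}}{2(1+r_{m-1}x)},\qquad S_m\ge\tfrac32\nu_m^2. \label{nu}
\end{equation}
If $m\le n-1$, then $r_m\le0.544$, and $\tau_m<3/4$ on $[-r,rr']$. If $m\le n-2$, then $r_m\le0.47$.}

\medskip
\noindent{\em Proof.} The function $\psi_0$ is affine. Assume inductively that $m<n$, that (\ref{nu}) holds at level $m$, and that $\rho\le0.47$. Then $\psi$ is convex, $\nu$ is nonincreasing, and $|\psi'|^{-1/2}$ is concave. For $-r\le y<1$ put
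\[
d=1/(1-y),\qquad \ell=-\psi'(y)/\psi(y),\qquad \varepsilon=\nu(y)/d.
\]
For $t\ge y$, the ratio $\psi'(t)/\psi'(y)$ lies between $[1+\nu(y)(t-y)/2]^{-2}$ and $1$. Integration over $[y,1]$ gives the first two of the following inequalities, and convexity gives the third:
\begin{equation}
d\le\ell\le d(1+\varepsilon/2),\qquad \psi(y)\le(1-y)/A. \label{ell}
\end{equation}
Since $r^2=\psi(F(r))\le\psi(r)\le(1-r)/(1+r)$, we get $r\le0.544$. Hence
\begin{equation}
\varepsilon\le\frac{\rho(1+r)}{2(1-\rho r)}<\frac12. \label{eps}
\end{equation}
Now $\tau=\ell v/2$ and $\tau'/\tau=\ell/2-\nu$, so
\begin{equation}
\tau\le\tfrac12(1+\varepsilon/2)\sqrt{d/A},\qquad 0\le\tau'/\tau\le\tfrac12d(1-3\varepsilon/2). \label{tau}
\end{equation}
For $y\le r$ this gives $\tau\le0.625/\sqrt{1-r^2}<3/4$.

Put $y=-rx$ and $v=v(y)$, so that $v\ge y$. The composition rules applied to eq.~(\ref{pres}) read
\begin{align}
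\nu_{m+1}(x)&=r\,[\tau(y)\nu(v)+\ell/2-\nu(y)],\\
S_{m+1}(x)&=r^2[\tau(y)^2S(v)+S(y)+\tfrac38\ell^2]. \label{schw}
\end{align}
Therefore $0\le\nu_{m+1}\le r[d/2+(\tau-3/4)\nu(y)]\le rd/2$ and $S_{m+1}\ge\frac38r^2d^2$. This proves (\ref{nu}) at level $m+1$.

Next, let $R=0.47$. By (\ref{nu}), $|\psi'(t)|\sqrt{1+Rt}$ is nondecreasing. Comparing the integrals of $|\psi'|$ over $[y,1]$ and $[-r,1]$ gives
\begin{equation}
\psi(y)\ge\frac{1-y}{A}\cdot\frac{\sqrt{1+R}+\sqrt{1-Rr}}{\sqrt{1+R}+\sqrt{1+Ry}}. \label{low}
\end{equation}
If $m+1<n$, the convexity of $\psi_{m+1}$ gives $r'\le0.544$ as before. The last factor in (\ref{low}) then exceeds $0.91$ at $y=rr'$. Moreover $\psi(rr')=F(r)^2$ and $F(r)\le1-Ar^2$. Thus
\[
0.91(1-0.544r)\le(1+r)(1-r^2-r^3)^2 .
\]
At $r=0.47$ the left side exceeds $0.677$ and the right side is below $0.671$. On $[0.47,0.544]$ the right side has slope below $-2$. Hence $r<0.47$, which closes the induction.

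Finally, suppose that $r\le0.35$ at some level. The last factor in (\ref{low}) is then at least $7/8$ for all $y$. Taking $y=F(r)$ gives $F(r)\ge1-tr$, where $t=8Ar/7$. Combined with $F(r)^2\le(1-rr')/A$, this yields $1+r'\le At(2-tr)$. The factor $t(2-tr)$ increases with $r$ and is below $0.98$ at $r=0.35$. So $1+r'\le0.98(1+r)$. Repeating this step contradicts $r_n=1$ if $n<\infty$, and the positivity of the $r_l$ if $n=\infty$. $\square$

\medskip
By (\ref{ell}) and (\ref{tau}), $\tau(y)\ge\tau(-r)\ge1/(2A)$. So all the maps $s_{m,i}$ have $c\le|s_{m,i}'|\le0.544$, with $\log|s_{m,i}'|$ uniformly Lipschitz. Their compositions therefore have uniformly bounded distortion.

We also need $\tau''$, for $m\le n-2$. It satisfies $\tau''/\tau=S+\frac38\ell^2+\frac32(\ell/2-\nu)^2$. Since $S\ge\frac32\nu^2$, the right side is at least $\frac9{16}\ell^2\ge\frac94\tau^2$. In the other direction, (\ref{eps}) now gives $\varepsilon\le0.45$, and in this range
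\[
(1+\varepsilon/2)\big[(1+\varepsilon/2)^2+(1-3\varepsilon/2)^2\big]\le2 .
\]
Hence
\begin{equation}
\tfrac94\tau^3\le\tau''\le\tau S+\tfrac38d^{5/2}/\sqrt A. \label{tau2}
\end{equation}

Put $\kappa_m(x)=2x-\psi_m'(x)$. The table below lists the bounds we shall use, for $y\in[-r,rr']$, where $d\le D$. Column I holds for all $m\le n-2$, with $D=1.344$. Column II holds at $g$, where $\rho=r=r'$, with $D=1/0.84$. Its inequalities are strict, so by (\ref{univ}) it also holds whenever $m$ and $n-m$ are large.

\begin{center}
\begin{tabular}{llcc}
\hline
quantity & bound & I & II\\
\hline
$\tau$ & $\le(D+\rho/4)/(2\sqrt{AD})$ & 0.55 & 0.5\\
$r\tau$ & $\le r(D+\rho/4)/(2\sqrt{AD})$ & 0.25 & 0.2\\
$S_m,\ S_{m+1}$ & $\le$ (see below) & 0.27 & 0.13\\
$\tau(0)$ & $\le(1+\rho/4)/(2\sqrt A)$ & 0.481 & 0.465\\
$r\tau'(0)$ & $\le r/(4\sqrt A)$ & 0.097 & 0.085\\
$r\tau(0)^2$ & $\le r(1+\rho/4)^2/(4A)$ & 0.100 & 0.087\\
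$3r^2\tau\tau'$ & $\le3r^2D^2/(8A)$ & 0.102 & 0.061\\
$r^2\tau''$ & $\le r^2\tau S+3r^2D^{5/2}/(8\sqrt A)$ & 0.175 & 0.089\\
$\kappa_{m+1}(0)$ & $\le(1+r/4)/(1+r')$ & 0.828 & 0.787\\
$\kappa_{m+1}'(0)$ & $\ge2-r\kappa_{m+1}(0)/2$ & 1.8 & 1.84\\
$\kappa_{m+1}''$ & $\le(1+\varepsilon'/2)(S_{m+1}+\frac38r^2D^2)/(1+r')$ & 0.39 & 0.18\\
\hline
\end{tabular}
\end{center}

Each expression is monotone in $r$ and is evaluated at the unfavorable end of its range. For the first two rows we used that $\tau$ increases and that $\nu(rr')\le\rho/2$. The third row holds on the whole domains and follows from eq.~(\ref{schw}). In column I we have $\ell\le1.5$, so $\sup S_{m+1}\le0.284\sup S_m+0.187$, starting from $S_0=0$. At $g$ we have $\ell\le1.31$, so $\sup S\le0.2\sup S+0.103$. The last three rows use (\ref{nu}) and (\ref{ell}) at level $m+1$, together with
\[
\kappa_{m+1}''=|\psi_{m+1}'|\,(S_{m+1}+\tfrac32\nu_{m+1}^2)\ge0 .
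\]
Here $\varepsilon'$ is $\varepsilon$ at level $m+1$. By (\ref{eps}) it is at most $1/2$ in column I and $1/3$ in column II.

\medskip
Let us now turn to the sum over one cycle of bands, $f_m=\sum_{j<2^m}H_{m,j}$. It obeys
\[
f_0(x)=x,\qquad f_{m+1}=f_m\circ s_{m,0}+f_m\circ s_{m,1}.
\]
The two branches have opposite orientations, so there is an exponentially strong cancellation in $f_m'$. We have to bound it from both sides.

\medskip
\noindent{\bf Lemma 2.} {\em There are positive numbers $\Lambda_m$, with $\Lambda_0=1$, $\Lambda_{m+1}\le0.47\Lambda_m$ for $m\le n-2$, and $\Lambda_n=\Lambda_{n-1}$ if $n<\infty$, such that:

(i) $|f_m'|\le C\Lambda_m$ for $m\le n$.

(ii) If $1\le n<\infty$, the values of $f_n$ at the two fixed points of $F_n$ differ by at least $c\Lambda_n$.

(iii) $\Lambda_m=\lambda^{m+o(m)}$ uniformly in $n\ge m$, where $\lambda=-g(1)\mu_*$ and $0.497\le\mu_*\le0.617$.}

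\medskip
\noindent{\em Proof.} We have $f_{m+1}'=-r{\cal L}f_m'$, where
\begin{equation}
{\cal L}u(x)=u(y)-\tau(y)\,u(v(y)),\qquad y=-rx.
\end{equation}
By eq.~(\ref{pres}), the recursion for $f_m$ sends the coboundary $x^2-\psi_m(x)$ to $r^2[x^2-\psi_{m+1}(x)]$. Hence ${\cal L}\kappa_m=-r\kappa_{m+1}$. We remove this direction at every step.

Let $K_m(E)$ be the set of $u\in C^2(I_m)$ with $u(0)=1$, $u'(0)=0$ and $-E\le u''\le0$. For $m\le n-2$, $E\le1$ and $u\in K_m(E)$, write
\begin{equation}
{\cal L}u=\mu\hat u+\beta\kappa_{m+1},\qquad \hat u(0)=1,\quad\hat u'(0)=0.
\end{equation}
With $p=v(0)$, differentiation gives
\begin{align}
\beta&=r\big[\tau'(0)u(p)+\tau(0)^2|u'(p)|\big]/\kappa_{m+1}'(0), \label{beta}\\
\mu&=1-\tau(0)u(p)-\beta\kappa_{m+1}(0), \label{mu}\\
-\mu\hat u''&=r^2\big[-u''(y)+\tau^3u''(v)+\tau''u(v)+3\tau\tau'|u'(v)|\big]+\beta\kappa_{m+1}''. \label{hat}
\end{align}
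On $[0,1]$ we have $u\ge1/2$. So $\beta\ge0$ and $\mu\le1$, and by (\ref{tau2}) the right side of (\ref{hat}) is nonnegative. On $[0,1]$ we also have $u'^2\le2E(1-u)$, which implies
\begin{equation}
b_1u+b_2|u'|\le b_1+Eb_2^2/(2b_1)\qquad(b_1,b_2>0). \label{trick}
\end{equation}
Apply this with $E=1$ and column I, where $\kappa_{m+1}(0)/\kappa_{m+1}'(0)\le0.46$. For $\mu$ take $b_1=0.481+0.46\cdot0.097$ and $b_2=0.046$. The result is
\[
\beta\le0.083,\qquad \mu\ge0.472,\qquad
-\mu\hat u''\le0.2209+0.175+\frac{0.102^2}{0.35}+0.083\cdot0.39<0.46 .
\]
Thus $u\mapsto\hat u$ maps $K_m(1)$ into $K_{m+1}(1)$.

Start from $u_0=1$, and put $u_{m+1}=\hat u_m$ and $\Lambda_{m+1}=r_m\mu_m\Lambda_m$. For $m\le n-1$,
\[
f_m'=(-1)^m\Lambda_m(u_m+\omega_m\kappa_m),
\]
where $\omega_0=0$ and $\omega_{m+1}=(\beta_m-r_m\omega_m)/\mu_m$. The $\omega_m$ are bounded because $0.47<0.472$. One more application of ${\cal L}$ covers $m=n$, and (i) follows.

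In that last step ${\cal L}u_{n-1}\ge1-0.544^2/2-3/4>0.1$. The fixed points of $F_n$ are $-1$ and a positive point. The function $x^2-\psi_n(x)$ vanishes at both, so $\kappa_n$ has integral zero between them. This proves (ii).

For (iii) we use column II. Inequality (\ref{trick}) now gives $\mu\ge0.497$ on $K_m(1)$. On $K_m(0.32)$ it gives $\beta\le0.054$ and
\[
-\mu\hat u''\le0.16\cdot0.32+0.089+0.32\cdot\frac{0.061^2}{0.178}+0.054\cdot0.18<0.157<0.497\cdot0.32 .
\]
So $K_m(0.32)$ is mapped into $K_{m+1}(0.32)$.

Take $u\in K_m(1)$ and $u^\circ\in K_m(0.32)$, and let $e=u-u^\circ$ and $\eta=\sup|e''|$. On $[0,1]$, $|e|\le\eta/2$ and $|e'|\le\eta$. Equations (\ref{beta})--(\ref{hat}) are linear in $u$ once $|u'|$ is written as $-u'$, and they give
\[
|({\cal L}e)''|\le0.286\eta,\qquad|\beta-\beta^\circ|\le0.071\eta,\qquad|\mu-\mu^\circ|\le0.289\eta .
\]
Since $\mu(\hat u-\hat u^\circ)={\cal L}e-(\beta-\beta^\circ)\kappa_{m+1}-(\mu-\mu^\circ)\hat u^\circ$, we obtain
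\begin{equation}
\sup|(\hat u-\hat u^\circ)''|\le\frac{0.286+0.071\cdot0.18+0.289\cdot0.32}{0.497}\,\eta\le0.8\eta. \label{contr}
\end{equation}
At $g$ the map $u\mapsto\hat u$ therefore has a unique fixed point $u_*\in K(0.32)$. Let $\mu_*$ be its multiplier. Extend $u_*$ slightly to the left with constant second derivative, and let $\eta_m=\sup_{I_m}|u_m''-u_*''|\le1$. By (\ref{univ}) and (\ref{contr}), $\eta_{m+1}\le0.8\eta_m+o(1)$ as $m,n-m\to\infty$. Hence $\mu_m\to\mu_*$ in this limit, which gives the asymptotics of $\Lambda_m$.

It remains to bound $\mu_*$ from above. At $g$, differentiating the last identity in (\ref{pres}) at $x=1$ gives $\tau(-r)=r$. By (\ref{nu}) and (\ref{ell}),
\[
\frac{\tau'}{\tau}\ge\frac1{2(1-y)}-\frac r{2(1+ry)} .
\]
So $\tau(0)\ge r\sqrt{(1+r)(1-r^2)}>0.433$. Also $u_*(p)\ge1-0.16/A>0.885$. Equation (\ref{mu}) gives $\mu_*<0.617$. $\square$

\medskip
Next we apply the martingale method of Gordin \cite{gordin} to the fully chaotic map $F_n$, with constants independent of $n$ as in \cite{kkm2}. For $1\le n<\infty$ put
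\begin{equation}
G=\sum_{i=0}^{K-1}\big[f_n(F_n^i\xi_n)-2^n\langle x\rangle\big],\qquad K=\lfloor N/2^n\rfloor .
\end{equation}
The terms have mean zero. For $n=\infty$ put $G=0$.

\medskip
\noindent{\bf Lemma 3.} {\em The limit $\varsigma_n^2=\lim_K\langle G^2\rangle/K$ exists, and $\varsigma_n\asymp\Lambda_n$. Uniformly in $n$, $G/(\varsigma_n\sqrt K)$ converges in distribution to $Z$ as $K\to\infty$. Moreover
\begin{equation}
P\big(|G|>t\Lambda_n\sqrt K\big)\le Ce^{-ct^2},\qquad
\lim_{\eta\to0}\ \sup_{n,\,K\ge1}P\big(|F_n^K\xi_n-\xi_n|<\eta\big)=0. \label{small}
\end{equation}}

\noindent{\em Proof.} Let $\tilde F$ be the map $F_n$ in the coordinate $t$ given by $x=\sin(\pi t/2)$. It is continuous and has two full branches. With $y=F_n(x)$,
\[
|\tilde F'(t)|=\frac2{|\psi_n'(y)|}\left[\frac{\psi_n(y)}{1-y}\cdot\frac{1-\psi_n(y)}{1+y}\right]^{1/2}.
\]
The two fractions are the averages of $|\psi_n'|$ over $[y,1]$ and $[-1,y]$. By (\ref{nu}), $|\psi_n'|$ is nonincreasing and varies by a factor of at most $\sqrt{1.544/0.456}<2$. Hence $\sqrt2\le|\tilde F'|\le2\sqrt2$, and $\log|\tilde F'|$ is uniformly Lipschitz.

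For such maps the invariant density lies between $c$ and $C$. The transfer operator ${\cal P}$ of the invariant measure satisfies $\|{\cal P}^i\phi\|_{\rm Lip}\le Ce^{-ci}\|\phi\|_{\rm Lip}$ for $\phi$ of mean zero. The constants depend only on the bounds just stated \cite{kkm1}.

Take $\phi=(f_n-2^n\langle x\rangle)/\Lambda_n$ in the coordinate $t$, and put
\[
U=\sum_{i\ge1}{\cal P}^i\phi,\qquad \phi_0=\phi-U\circ\tilde F+U .
\]
These functions have uniformly bounded Lipschitz norms, and ${\cal P}\phi_0=0$. So the $\phi_0\circ\tilde F^i$, read backwards, are bounded martingale differences, and $\varsigma_n^2=\Lambda_n^2\langle\phi_0^2\rangle$. At a fixed point $\phi_0=\phi$. By Lemma 2(ii), $|\phi_0|\ge c$ at one of the fixed points, and hence $\langle\phi_0^2\rangle$ is bounded below.

By decay of correlations, the time average of $\phi_0^2$ has variance at most $C/K$. The CLT for martingale arrays \cite{hall} now gives the Gaussian limit, and Azuma's inequality gives the tail bound.

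Finally, on each monotone branch of $\tilde F^K$ the derivative has bounded distortion and modulus at least $\sqrt2$. So $|\tilde F^Kt-t|<\eta$ on at most a fraction $C\eta$ of that branch. Since $|x-x'|\ge c|t-t'|^2$, the last claim follows. $\square$

\medskip
The band widths are products of many weakly dependent factors. This is familiar from the thermodynamic formalism of the Feigenbaum attractor \cite{vsk} and, in a binomial approximation, from Ref.~\cite{fuentes}. We need a version that is uniform in $n$. At $g$, define
\begin{equation}
\bar\tau=\exp\langle\log\tau(-r\xi)\rangle,\qquad e^{-\chi}=r\sqrt{\bar\tau},
\end{equation}
where $\xi$ has the invariant distribution on the attractor of $g$. The function $\tau$ increases from $\tau(-r)=r$, and $\xi>0$ with probability at least $1/2$. So column II gives
\[
0.3995\le\bar\tau\le\sqrt{0.465\cdot0.5}.
\]
Since $\theta=2\bar\tau/\mu_*^2$, this proves (\ref{theta}), and also the bounds on $\chi$ in Theorem 2. Note that $\theta>2$ means $\lambda<e^{-\chi}$.

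\medskip
\noindent{\bf Lemma 4.} {\em As $m\to\infty$, uniformly in $n\ge m$, one has $M_m=-\chi m+o(m)$ and $V_m\asymp m$, and $(\log w_m-M_m)/\sqrt{V_m}$ converges in distribution to $Z$. Moreover
\begin{equation}
P\big(\Lambda_m/w_m>e^{-cm}\big)\le Ce^{-cm}. \label{ratio}
\end{equation}}

\noindent{\em Proof.} Put $\zeta_m=0$ and $\zeta_l=s_{l,j_l}(\zeta_{l+1})$. By bounded distortion, $\log w_m$ differs by a bounded amount from
\[
\log|H_{m,j}'(0)|=\sum_{l<m}\big[\log r_l+(1-j_l)\log\tau_l(-r_l\zeta_{l+1})\big].
\]
When $l$ and $m-l$ are large, the law of $\zeta_{l+1}$ is close to that of $\xi$, by (\ref{univ}) and contraction. This gives the mean.

Let $Q_l(\zeta)$ be the average of $\log|H_{l,j}'(\zeta)|$ over $j$. Then
\[
Q_{l+1}(\zeta)=\log r_l+\tfrac12\big[\log\tau_l(-r_l\zeta)+Q_l(s_{l,0}\zeta)+Q_l(s_{l,1}\zeta)\big].
\]
For $l\le n-2$, (\ref{tau}) and column I give $\sup|Q_{l+1}'|\le0.158+0.36\sup|Q_l'|$. Hence $|Q_l'|\le1/4$ for $l<n$.

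Reveal the digits in the order $j_{m-1},\ldots,j_0$. The martingale increment due to $j_l$ is $\pm\delta_l(\zeta_{l+1})$, where
\[
2\delta_l(\zeta)=-\log\tau_l(-r_l\zeta)+Q_l(s_{l,1}\zeta)-Q_l(s_{l,0}\zeta).
\]
The $\delta_l$ are uniformly bounded and Lipschitz. For $l\le n-2$ we have $2\delta_l\ge-\log0.55-1.47/4>0.2$. Hence $V_m\asymp m$. By contraction, changing one digit changes $\sum_l\delta_l(\zeta_{l+1})^2$ by at most $C$, so this sum has variance $O(m)$. The martingale CLT therefore applies. Finally, (\ref{ratio}) follows from Azuma's inequality, Lemma 2(iii) and $\lambda<e^{-\chi}$. $\square$

\medskip
We can now split the sum. Given $N$, let $m$ be the largest integer with $m\le n$ such that $2^m$ divides $N$. Write $N=k2^m$ and $\Delta(x)=T^Nx-x$.

\medskip
\noindent{\bf Lemma 5.} {\em Along any sequence of pairs $(n,N)$ with $n\ge1$,
\begin{equation}
|Y_N-G|\le C,\qquad Y_N-G=O_P(w_m),\qquad w_m=O_P(|\Delta|).
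\end{equation}
If $m\to\infty$, then also $w_m=O_P(|Y_N|)$.}

\medskip
\noindent{\em Proof.} Call a run of $2^l$ iterates that starts in $H_{l,0}(I_l)$ a block of level $l$. Its centered sum is a value of $f_l-2^l\langle x\rangle$. This function has mean zero at $\xi_l$, so by Lemma 2(i) it is $O(\Lambda_l)$ everywhere. Cutting an orbit into blocks according to the binary expansion of its length, largest block first, we get
\begin{equation}
|Y_{N'}|\le C\Lambda_m\ \mbox{ on }H_{L,0}(I_L),\quad\mbox{if }2^m\mid N'\mbox{ and }N'<2^{L+1}. \label{dyadic}
\end{equation}
This holds for all $m\le L\le n$.

Let $x=H_{m,j}(\xi_m)$ and $\tilde x=H_{m,0}(\xi_m)$. If $n<\infty$, then $\tilde x=T^{j'}\hat x$, where $\hat x=H_{n,0}(\xi_n)$ and $j'<2^n$ is a multiple of $2^m$. We have $G=Y_{K2^n}(\hat x)$. Applying (\ref{dyadic}) to the lengths $j'$ and $j'+N-K2^n$ gives $Y_N(\tilde x)=G+O(\Lambda_m)$. If $n=\infty$, the same argument works with any level $L$ such that $2^L>N$ in place of $n$.

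By (\ref{odo}), $Y_N(x)-Y_N(\tilde x)=h_j(F_m^k\xi_m)-h_j(\xi_m)$, where
\begin{equation}
h_j=\sum_{i<j}H_{m,i}=\sum_{l:\,j_l=1}f_l\circ s_{l,0}\circ s_{l+1,j_{l+1}}\circ\cdots\circ s_{m-1,j_{m-1}}. \label{h}
\end{equation}
The second form groups the $i<j$ by the highest digit in which they differ from $j$. By bounded distortion, its $l$th term has oscillation at most $C\Lambda_lw_m/w_l$. Thus
\[
|Y_N-G|\le Cw_m\sum_{l\le m}\Lambda_l/w_l .
\]
The right side is bounded because $w_m\le w_l$. It is $O_P(w_m)$ by (\ref{ratio}).

Next, $|\Delta|\asymp w_m|F_m^k\xi_m-\xi_m|$, and we must show that the last factor is rarely small. For $m=n$ this is (\ref{small}). For $m<n$, $k$ is odd, so $F_m^k$ exchanges $[-r,rr']$ and $[F(r),1]$. If $m\le n-2$, these intervals are at least $r(1-r')\ge0.15$ apart. If $m=n-1$, they touch only at the common image of $\xi_n=-1$. The distance is then at least $c(1+\xi_n)$, and the density bound in the proof of Lemma 3 applies.

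For the last claim it suffices to show that $B=\{|Y_N|\le\eta|\Delta|\}$ has small probability when $\eta$ is small and $m$ is large. For every $p\ge1$,
\begin{equation}
Y_N(T^px)-Y_N(x)=Y_p(x+\Delta(x))-Y_p(x). \label{cocycle}
\end{equation}
We have $|\Delta(T^px)|\le4^p|\Delta(x)|$, and $\Delta\ne0$ almost surely. Also $|\Delta|\le w_m\to0$ uniformly. So for fixed $p$ and $x\in B\cap T^{-p}B$,
\[
|Y_p'(x)|\le\eta(1+4^p)+o(1).
\]
The polynomial $Y_p'$ has degree less than $2^p$ and equals $1$ at $0$. Writing it as $\prod_i(1-x/z_i)$ shows that $x$ lies in one of at most $2^p$ intervals. Their lengths tend to zero as $m\to\infty$ and $\eta\to0$, uniformly in $a$.

An interval shorter than $c^l$ meets at most two bands of level $l$, so its probability is at most $2^{1-l}$. Hence $P(B\cap T^{-p}B)\to0$ in this double limit. By invariance and inclusion--exclusion, for every $J$,
\[
J\,P(B)\le1+J\sum_{p=1}^{J-1}P(B\cap T^{-p}B).
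\]
Since $J$ is arbitrary, $P(B)\to0$ in the same limit. $\square$

\medskip
\noindent{\em Proof of Theorem 3.} Suppose that $(Y_N-b)/\Gamma$ has a limit law. By invariance and eq.~(\ref{cocycle}) with $p=1$, we have $\Delta=O_P(\Gamma)$. Lemma 5 gives $w_m=O_P(\Gamma)$. After passing to a subsequence, $m$ is constant or tends to infinity.

If $m$ is constant, $\Gamma$ is bounded below, so $(Y_N-G)/\Gamma$ is bounded. For finite $n$, the ratio $\Lambda_n\sqrt K/\Gamma$ is bounded as well. Otherwise $K\to\infty$ along a subsequence, and Lemma 3 would contradict the tightness of $(G-b)/\Gamma$. By (\ref{small}), $Y_N/\Gamma$ therefore has uniformly Gaussian tail bounds. Then $b/\Gamma$ is bounded, and the limit has such a bound too.

If $m\to\infty$, Lemma 4 shows that $P(\eta\le w_m/\Gamma\le1/\eta)\to0$ for each $\eta>0$. Hence $w_m/\Gamma\to0$ in probability, and $(G-b)/\Gamma$ has the same limit law. This law is not a point mass, so eventually $n<\infty$ and $\Gamma=O(\Lambda_n\sqrt K)$. By (\ref{ratio}), $\Lambda_n/\Gamma\le\Lambda_m/\Gamma\to0$. Thus $K\to\infty$, and the limit is Gaussian by Lemma 3. We record that in this case necessarily
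\begin{equation}
n<\infty\quad\mbox{and}\quad w_m/(\Lambda_n\sqrt K)\to0\ \mbox{ in probability}. \label{nec}
\end{equation}
$\square$

\medskip
\noindent{\em Proof of Theorems 1 and 2.} Since $Y_N-G$ is bounded, $2^n\sigma_n^2=\varsigma_n^2\asymp\Lambda_n^2$. Theorem 1(iii) now follows from Lemmas 2 and 4.

In Theorem 1 we have $m=n$. Put $s=\sigma_n\sqrt N=\varsigma_n\sqrt K$. By Lemma 4 there are $C_n\to\infty$ such that, with probability tending to one, either $w_n\le s/C_n$ or $w_n\ge C_ns$. The first event has probability tending to $\Phi(z)$. It depends only on the digits $j_l$, so it is independent of $G$.

On the first event, $Y_N/s-G/s\to0$ in probability. If $z>-\infty$, then $K\to\infty$ because $\lambda<e^{-\chi}$, so $G/s$ converges in distribution to $Z$. On the second event, $G=O_P(s)$ is negligible compared with $w_n$. Lemma 5 then shows that $|Y_N|/w_n$ and its inverse are bounded in probability, so $|Y_N|/s\to\infty$. This proves (i), and also
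\[
\log|Y_N|=\max(\log w_n,\log s)+O_P(1).
\]
Lemma 4 gives the convergence in (ii). By (\ref{nec}), a limit law can exist only if $\Phi(z)=1$.

In Theorem 2 we have $G=0$, so Lemma 5 gives $\log|Y_N|=\log w_m+O_P(1)$. The claims follow from Lemma 4 and (\ref{nec}). $\square$

\medskip
It remains to treat initial values spread over the whole interval. Here the fluctuations come from the time an orbit spends near repelling periodic orbits before it approaches the attractor, as was recognized in Refs.~\cite{grass,fuentes}.

\medskip
\noindent{\em Proof of Theorem 4.} We first claim that $|(F_m^i)'|\ge ce^{ci}$ along any $i$ steps spent outside $[-r_m,r_m]$, uniformly in $m$. For large $m$ and $|x|\ge r$, we use that $\tau$ increases and that $\varepsilon\le\rho/2\le0.2$ at $y=F(r)$. With (\ref{ell}) this gives
\[
|F_m'(x)|\ge 2r/|\psi'(F(r))|\ge2rA/1.1>1.01 .
\]
For each of the finitely many other $m$, all periodic orbits are repelling by Singer's theorem. Ma\~n\'e's theorem then gives exponential expansion outside any neighborhood of the critical point \cite{dmvs}.

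Put $x_0=x$. Let $k_m\ge0$ be the first time at which the $F_m$-orbit of $x_m$ lies in $[-r_m,r_m]$, and put $x_{m+1}=-F_m^{k_m}(x_m)/r_m$. After its first step, an orbit that avoids this interval stays in $(r_m,1]$. So $F_m^i$ is at most two-to-one on the set where $k_m\ge i$. By the expansion estimate, passing from $x_m$ to $x_{m+1}$ multiplies the supremum of the density by at most $C$. It follows that $P(k_m\ge i)\le C^{m+1}e^{-ci}$, and so
\begin{equation}
P\Big(\sup_m\frac{k_m}{m+1}>t\Big)\le Ce^{-ct}. \label{times}
\end{equation}
Put $R_m=\sum_{l\ge m}(k_l+1)\Lambda_l$. By (\ref{times}), $R_0$ has an exponentially bounded tail, and $R_m\to0$ almost surely.

Let $t_m=1+\sum_{l<m}k_l2^l$. Then $T^{t_m}x=H_{m,0}(F_mx_m)$. From time $t_m$ on, the orbit therefore consists of $k_m$ blocks of level $m$, then $k_{m+1}$ blocks of level $m+1$, and so on. A final incomplete block is controlled by (\ref{dyadic}). Consequently, for $N=t_m+i2^m+j$ with $i\ge0$ and $0\le j<2^m$,
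\begin{equation}
Y_N=Y_{t_m}+O(R_m)+h_j(\zeta)-j\langle x\rangle \label{trans}
\end{equation}
for some $\zeta\in I_m$, with $h_j$ as in (\ref{h}). The oscillation of $h_j$ is at most the total length of the bands of level $m$. By column I this is at most $2(0.47+0.25)^m$. Along our sequence $j$ is eventually constant for each $m$, so $Y_N$ is almost surely Cauchy. Taking $m=0$ in (\ref{trans}) gives $\sup_N|Y_N|\le CR_0$, which proves the upper tail bound.

For the lower bound, let $x_*$ be the positive fixed point of $T$. Invariance gives $\langle x\rangle=1-a\langle x^2\rangle<T(\langle x\rangle)$, so $\langle x\rangle<x_*$. The inverse branch $v_0$ contracts a neighborhood of $x_*$. Choose a set $W$ of positive measure in this neighborhood on which $\sup_N|Y_N|\le C$. The set $v_0^i(W)$ has measure at least $3^{-i}|W|$. On it, $Y_N\ge i(x_*-\langle x\rangle)-C$ for all $N>i$. This gives the lower bound.

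Every sequence $N\to\infty$ has a subsequence of the kind considered, and $Y$ is not constant. The last statement therefore follows from the convergence of types theorem. $\square$

\medskip
The constants $\chi$, $\lambda$ and $\theta$ were defined from $g$ alone, so we expect them to govern other families with a quadratic maximum as well. Our proof uses the logistic map to start the inductions in Lemmas 1 and 2. This is what guarantees that the diffusive term really has size $\lambda^n$ per cycle, and is not smaller by accident.

Theorem 1 also suggests why simulations at $N=4^n$ show heavy tails. The logarithm of the Gaussian width exceeds the typical value of $\log w_n$ by an amount of order $n$, whereas $\log w_n$ has a spread of order $\sqrt n$. For $n\le10$, as in Refs.~\cite{ttb,saberi}, the widest bands can therefore still add visible tails to a Gaussian core, although their weight tends to zero. This reading of the data is an interpretation and is not part of the theorems. Those simulations also discard a transient of fixed length, which need not give equal weights to the bands, and their parameters need not be exact band-merging points. We have not treated these variants, nor maxima of order other than two.

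In summary, along the band-merging points the ordinary CLT holds for stationary sums over whole cycles once their length exceeds $\theta^{n+o(n)}$, with $\theta<4$. Below this length it is $\log|Y_N|$ that obeys a CLT. At the edge of chaos itself, uniformly distributed initial values give exponentially decaying tails with no rescaling. The proof rests on the inequality $\lambda<e^{-\chi}$. It would be interesting to know whether this inequality is reversed for sufficiently flat maxima, since the boundary term could then have a limit law of its own.

\end{document}
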